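\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}

\newcommand{\cX}{\mathcal X}\newcommand{\cV}{\mathcal V}\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}\newcommand{\cQ}{\mathcal Q}\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}\newcommand{\cC}{\mathcal C}\newcommand{\cW}{\mathcal W}
\newcommand{\cN}{\mathcal N}\newcommand{\cE}{\mathcal E}\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\newcommand{\bP}{\mathbb P}\newcommand{\bA}{\mathbb A}\newcommand{\bT}{\mathbb T}
\newcommand{\bZ}{\mathbb Z}\newcommand{\Fq}{\mathbb F_q}
\newcommand{\Me}{\overline{\mathcal M}_{1,1}}
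\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\height}{ht}\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sec}{Sec}\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Bun}{Bun}

\title[Height moduli on polarized stacks]{Height moduli on polarized stacks and\\ counting elliptic curves over all global function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bejleri, Park and Satriano constructed moduli spaces of rational points of fixed height on cyclotomic stacks over function fields. We construct them for every proper stack with finite diagonal, tame or wild, and every faithful vector bundle with ample determinant. They are separated and of finite type, they have quasi-projective coarse spaces, and they represent an explicit moduli problem. Faithfulness cannot be dropped. We also treat the Faltings height of elliptic curves in every characteristic. This gives an exact count over every global function field, and we prove that the zeros of the zeta function contribute to it whenever the genus is positive.
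\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A counting problem over a function field can often be read as a question about a moduli space over the constant field. For rational points on a projective variety this space is a scheme of morphisms. For a proper stack something else is needed, because a rational point need not extend over the whole curve. Bejleri, Park and Satriano \cite{BPS} found the replacement, which they call \emph{height moduli}, for cyclotomic stacks with a polarizing line bundle. They used it to count elliptic curves over $\Fq(t)$ exactly in characteristic greater than $3$.

The heights of \cite{ESZB} are defined much more generally, for vector bundles on proper stacks with finite diagonal. Many basic examples are not cyclotomic: $\cB G$ for a noncyclic group $G$, the stacks $\overline{\cM}_g$, and $\Me$ in characteristics $2$ and $3$. This raises the following question.

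\begin{center}
\emph{Do height moduli exist when the stabilizers are arbitrary finite group schemes?}
\end{center}

Our main result, Theorem \ref{thm:main}, is that they do. We begin with elliptic curves, where the points can be counted.

Let $K$ be a global function field of characteristic $p$, with constant field $\Fq$, genus $g$ and class number $h$. Write its zeta function as $\zeta_K(s)=L_K(q^{-s})/((1-q^{-s})(1-q^{1-s}))$. Let $\cN(K,B)$ be the number of isomorphism classes of elliptic curves over $K$ with $q^{\deg\Delta_{\min}}\le B$. Let $\cN^w(K,B)$ be the same count with weights $1/|\Aut|$. Put $\iota_m=1$ if $m\mid q-1$ and $\iota_m=0$ otherwise, and put
\[
\eps=q^{1-g},\qquad c_j=\frac{h}{(q-1)(1-q^{-j})\zeta_K(j)}.
\]

\begin{thm}\label{thm:count}
For every $K$ and every $B=q^{12n}$ with $n\ge1$,
\begin{align*}
\cN^w(K,B)&=\eps^2c_{10}B^{5/6}-\eps c_2B^{1/6}-\mathrm{Cusp}+\cE^w(n),\\
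\cN(K,B)&=2\bigl(\eps^2c_{10}B^{5/6}-\eps c_2B^{1/6}-\mathrm{Cusp}\bigr)+\mathrm{In}+\cE(n),
\end{align*}
where
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|c|}\hline
&\mathrm{Cusp}&\mathrm{In}\\\hline
p>3&0&4\iota_3(\eps c_6B^{1/2}+1)+2\iota_4(\eps c_4B^{1/3}+1)\\\hline
p=3&c_4B^{1/3}+1&2(\eps c_6B^{1/2}-c_4B^{1/3})+2\iota_4(\eps c_4B^{1/3}+1)\\\hline
p=2&c_6B^{1/2}&4\iota_3(\eps c_6B^{1/2}-c_3B^{1/4})+\eps c_5B^{5/12}-c_4B^{1/3}\\\hline
\end{array}
\]
If $g=0$, then $\cE^w=\cE=0$. If $g\ge1$, each of these sequences has a generating series $G(T)/L_K(T)$, where $G$ has degree less than $2g$ and is determined by the counts for $0\le n\le 2g-2$. In this case neither sequence is $o(B^{1/24})$.
\end{thm}

Now let $k$ be a perfect field and $C/k$ a smooth projective geometrically connected curve with function field $K$. Let $\cX\to C$ be a proper algebraic stack with finite diagonal and coarse space $\pi:\cX\to X$.

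\begin{defn}\label{def:pol}
A vector bundle $\cV$ of rank $N\ge1$ on $\cX$ is \emph{faithful} if the stabilizer group scheme of each geometric point acts faithfully on its fiber. The pair $(\cX,\cV)$ is a \emph{polarized stack} if in addition $(\det\cV)^{M}\cong\pi^*L$ for some $M>0$ and some $L$ ample over $C$. A pair is \emph{constant} if it is pulled back from $k$.
\end{defn}

The proper polarized cyclotomic stacks of \cite{AH,BPS} are exactly the constant polarized stacks with $N=1$. On the other hand, $\cX$ has a polarization as soon as it is a quotient stack and $X$ is projective (Example \ref{ex:pol}). In Section \ref{sec:corr} we define \emph{$\cV$-linear series} on $C$ and what it means for one to be \emph{minimal}. The following extends the Main Theorem of \cite[Theorem 1.2]{BPS}.

\begin{thm}[Main Theorem]\label{thm:main}
Let $(\cX,\cV)$ be a polarized stack over $C$ and let $n\in\bZ$.
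\begin{enumerate}
\item The minimal $\cV$-linear series of degree $n$ form a separated algebraic stack $\cM_n$ of finite type over $k$. It has finite diagonal and a quasi-projective coarse space, and it is Deligne--Mumford if $\cX$ is. For each perfect field $k'/k$ there is a canonical equivalence of groupoids
\[
\cM_n(k')\simeq\{P\in\cX(k'(C))\mid \height_\cV(P)=n\}.
\]
\item The stable height and the multiset of local contributions to the height define a finite locally closed stratification of $\cM_n$.
\item If $\cX$ is tame, this stratification is refined by the images of the stacks of twisted maps $\cH^\Gamma_d/S_\Gamma$. Each of these maps to its image by a finite universal homeomorphism. In characteristic zero it maps to $\cM_n$ by an immersion.
\item The stack $\cM_n$ is open in the stack $\cQ_n$ of all $\cV$-linear series of degree $n$. Suppose that $\cV$ is semiample over $C$. If $\cX$ is tame, then $\cQ_n$ is proper with projective coarse space. Conversely, if the pair is constant and every $\cQ_n$ is proper, then $\cX$ is tame.
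\end{enumerate}
\end{thm}

In the semiample case, which includes $N=1$, the height is lower semicontinuous and $\cM_n$ contains every specialization that preserves it (Proposition \ref{prop:limit}). For weighted projective stacks $\cM_n$ is the stack constructed in \cite{BPS}. For other cyclotomic stacks part (1) supplies the modular interpretation asked for in \cite[\S5.2]{BPS}. The method also gives a polynomial form of the Northcott property, and the hypothesis on stabilizers is sharp.

\begin{thm}\label{thm:north}
Let $k=\Fq$.
\begin{enumerate}
\item If $(\cX,\cV)$ is polarized, there is a constant $c$ such that, for all $n\ge1$, at most $q^{cn}$ isomorphism classes in $\cX(K)$ have height at most $n$.
\item If $(\cX,\cV)$ is constant and $\cV$ is not faithful, then for some finite extension $k'/k$ infinitely many classes in $\cX(k'(C))$ have height $0$. In particular no stack of finite type has the points described in Theorem \ref{thm:main}(1) for $n=0$.
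\end{enumerate}
\end{thm}

The proof in \cite{BPS} embeds $\cX$ in a weighted projective stack. We use instead a partial compactification of the frame bundle of $\cV$ on which all $N\times N$ matrices act, including the singular ones. Their action defines minimality. It also attaches a Chow form to each linear series, which proves quasi-projectivity. Neither step uses tameness.

\subsection{Relation to other work}
Our linear series are quasimaps in the sense of \cite{CKM,CCK}, with a fixed source and a particular affine target. The use of minimal series and the stratification by base locus follow \cite{BPS}. For tame stacks we rely on \cite{AOV,BV}. Darda and Yasuda \cite[Theorem 5.2]{DY} prove a Northcott property for their heights on constant, possibly wild, Deligne--Mumford stacks. The idea behind Theorem \ref{thm:north}(1) goes back to Schmidt's bound for number fields \cite{Sch}.

Theorem \ref{thm:count} for $g=0$ is due to \cite{BPS} when $p>3$, and to Park \cite{Par}, correcting and extending de Jong \cite{dJ}, when $p\le3$. We follow their method of counting equations. Achenjang \cite{Ach} found the leading term for every $K$. For $p>3$ the formulas follow from the work of Phillips \cite{Phi} and Aytekin \cite{Ayt} on weighted projective stacks. What we add is the formulas for $g\ge1$ and $p\le3$, and the nonvanishing of $\cE^w$ and $\cE$ for all $p$.

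\subsection{Outline of the paper}
Section \ref{sec:heights} recalls stacky heights and constructs the cone over a polarized stack. Section \ref{sec:corr} relates linear series to rational points, and Section \ref{sec:moduli} constructs their moduli. Theorems \ref{thm:main} and \ref{thm:north} are proved in Section \ref{sec:main}. Section \ref{sec:ell} constructs height moduli for the Faltings height, and Section \ref{sec:count} proves Theorem \ref{thm:count}.

\section{Heights on polarized stacks}\label{sec:heights}

For a field $k'/k$ we write $K'=k'(C)$, and $\cX(K')$ is the groupoid of $C$-morphisms $\Spec K'\to\cX$. We do not assume that $\cX$ is normal.

\subsection{Heights on stacks}
The stack $\cX$ has a finite cover by a scheme \cite[Theorem 2.7]{EHKV}. Hence each $P\in\cX(K')$ extends to a morphism $P':C'\to\cX$ on some finite cover $\nu:C'\to C_{k'}$ by a regular curve. A \emph{lattice} in $\cV_P=P^*\cV$ is a vector bundle on $C_{k'}$ with generic fiber $\cV_P$. There is a smallest lattice $E$ with $P'^*\cV\subset\nu^*E$. We call it $E(P)$; its dual is
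\[
E(P)^\vee=\cV_P^\vee\cap\nu_*P'^*\cV^\vee .
\]
On a normal curve or stack, regularity of a rational section can be tested on a finite cover. So $E(P)$ does not depend on $C'$, and $E(P)^\vee$ is the pushforward of $\cV^\vee$ from any tuning stack for $P$. The height and the stable height of \cite[\S2]{ESZB} are therefore
\[
\height_\cV(P)=\deg E(P),\qquad \height^{st}_\cV(P)=\frac{\deg P'^*\cV}{\deg\nu}.
\]
Their difference is the degree of the effective $\mathbb Q$-divisor
\begin{equation}\label{eq:delta}
\sum_x\delta_x(P)\,x=\frac1{\deg\nu}\,\nu_*\operatorname{div}\det\bigl(P'^*\cV\to\nu^*E(P)\bigr).
\end{equation}
If $k'$ is perfect then $C'$ is smooth, so all of this commutes with extension of $k'$. The \emph{local contributions} of $P$ are the nonzero $\delta_x(P)$, computed over an algebraic closure.

\subsection{Polarizations}
Let $\beta:\cX\to Y$ be a morphism to a scheme. We call $\cV$ \emph{semiample over $Y$} if, for some $m>0$, the sections of $\beta_*\Sym^m\cV$ generate $\cO(m)$ on $\bP(\cV)=\operatorname{Proj}\Sym\cV$, locally on $Y$.

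\begin{lem}\label{lem:norm}
Every line bundle on $\cX$ has a power that descends to $X$. Every vector bundle on $\cX$ is semiample over $X$.
\end{lem}

\begin{proof}
By flat base change and quasi-compactness, both claims are \'etale local on $X$. So we may assume that there is a finite flat cover $U\to\cX$ by an affine scheme \cite{KM}, on which the given bundle is trivial. The norm of a generator of a line bundle trivializes a power of it. Given a point of $\bP(\cV)$, choose a form of positive degree on $\bP^{N-1}_U$ that vanishes at none of its finitely many preimages. The norm of this form does not vanish at the point.
\end{proof}

\begin{exmp}\label{ex:pol}
Suppose that $\cX$ is the quotient of an algebraic space by $\GL_N$ and that $X$ is projective. The standard representation gives a faithful bundle. By Lemma \ref{lem:norm}, its twist by a sufficiently ample line bundle on $X$ is a polarization. In every characteristic this applies to the stacks of stable pointed curves and to $\cB G$ for any finite group scheme $G$.
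\end{exmp}

\subsection{The cone over a polarized stack}
Fix a polarized stack $(\cX,\cV)$, and choose $M$ so that $L$ is very ample over $C$. Put $Y=C$ if $\cV$ is semiample over $C$, and $Y=X$ otherwise. In both cases $Y$ is projective and $\cV$ is semiample for the map $\beta:\cX\to Y$. Define
\[
\cT=\Spec_\cX\Sym(\cV^{\oplus N}),\qquad Z=\Spec_Y\beta_*\Sym(\cV^{\oplus N}).
\]
The vector bundle $\cT$ parametrizes linear maps $\phi:\cV\to\cO^{N}$. The invertible ones form the frame bundle $F\subset\cT$, and $\cX=[F/\GL_N]$. The monoid of $N\times N$ matrices acts on $\cT$ by composition, and hence on $Z$.

Choose $m$ as above and an ample line bundle $H$ on $Y$ such that $H\otimes\beta_*\Sym^m\cV$ is globally generated. Evaluating generators on each of the $N$ components of $\phi$ gives a $Y$-morphism
\[
f:\cT\longrightarrow\bT:=\text{the total space of }H^{\oplus l}
\]
for some $l$. It is homogeneous of degree $m$ and vanishes only on the zero section. It factors through $Z$, and we also write $f$ for the map $Z\to\bT$.

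\begin{prop}\label{prop:cone}
\begin{enumerate}
\item The maps $\cT\to\cX\times_Y\bT$ and $Z\to\bT$ are finite.
\item The map $F\to Z$ is an open immersion. Its complement is cut out by a $\GL_N$-stable ideal $I$ such that $I\cO_\cT$ is generated by $(\det\phi)^M$.
\end{enumerate}
\end{prop}

\begin{proof}
The first map is a homogeneous map of vector bundles that vanishes only on the zero section. It is finite by the graded Nakayama lemma. Hence $\cT\to\bT$ is proper and $f_*\cO_\cT$ is coherent. Its relative spectrum is $Z$, which proves (1).

Since $\cV$ is faithful, $F$ is an algebraic space. Its pullback to a finite cover of $\cX$ by a scheme is affine over $X$, so $F\to X$ is affine by Chevalley's theorem. Now work over an affine open of $Y$. A section $s$ of $L$ gives a function $\tilde s=(\det\phi)^M(s)$ on $\cT$, that is, a function on $Z$. The locus in $\cT$ where $\tilde s$ is invertible is $F\times_XX_s$. This is affine, so it maps isomorphically to $Z_{\tilde s}$. The sections $s$ generate $L$, so the ideal $I$ generated by the $\tilde s$ has the required properties.
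\end{proof}

We fix a bound $b$ for the number of points in a geometric fiber of either map in (1).

\section{Correspondence between linear series and rational points}\label{sec:corr}

Let $E$ be a vector bundle of rank $N$ on a $C$-scheme $S$. Twisting $F\times_CS\subset Z\times_CS$ by the transition matrices of $E$ gives $S$-schemes $F(E)\subset Z(E)$. A section of $F(E)$ is a $C$-morphism $P:S\to\cX$ together with an isomorphism $P^*\cV\cong E$. Every linear map $E'\to E$ of rank $N$ bundles, invertible or not, induces a morphism $Z(E')\to Z(E)$.

\begin{defn}
A \emph{$\cV$-linear series of degree $n$} over a $k$-scheme $S$ is a pair $(E,\sigma)$. Here $E$ is a vector bundle of rank $N$ and relative degree $n$ on $C_S$, and $\sigma$ is a section of $Z(E)\to C_S$ that sends the generic point of each fiber of $C_S\to S$ into $F(E)$.

The series is \emph{minimal} if on no geometric fiber does $\sigma$ come from a section of $Z(E')$ for a subsheaf $E'\subsetneq E$ of rank $N$. We write $\cQ_n$ for the stack of series of degree $n$, and $\cM_n$ for the substack of minimal ones.
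\end{defn}

\begin{exmp}
For the constant pair $(\cP(\lambda_0,\dots,\lambda_a),\cO(1))$ we have $Z=\bA^{a+1}\times C$. A series is then a line bundle $E$ with sections of the $E^{\lambda_i}$, not all zero, and $\cM_n$ is the stack $\cW^{min}_{n,C}(\vec\lambda)$ of \cite{BPS}.
\end{exmp}

\begin{thm}\label{thm:corr}
For every field $k'/k$, restriction to the generic point identifies $\cQ_n(k')$ with the groupoid of pairs $(P,E)$, where $P\in\cX(K')$ and $E\supset E(P)$ is a lattice of degree $n$ in $\cV_P$. If $k'$ is perfect, the series is minimal if and only if $E=E(P)$.
\end{thm}

\begin{proof}
Fix $E$. A section $\sigma$ of $F(E)$ over the generic point is a point $P$ together with an isomorphism $\phi:\cV_P\to E_{K'}$. It has at most one extension to a section of $Z(E)$. Its image in $Y$ always extends.

Trivialize $E$ locally and use Proposition \ref{prop:cone}(1). Since $Z\to\bT$ is finite and $C_{k'}$ is normal, $\sigma$ extends if and only if $f(\sigma)$ is regular. This can be tested on $C'$. Since $\cT\to\cX\times_Y\bT$ is finite and $C'$ is normal, it holds if and only if $\phi:P'^*\cV\to\nu^*E$ is regular. That is the condition $E\supset E(P)$.

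Over an algebraically closed field, minimality therefore means $E=E(P)$. The same holds over a perfect field, because there $E(P)$ commutes with field extension.
\end{proof}

\section{Moduli of minimal linear series}\label{sec:moduli}

\subsection{The ambient stack}
A linear series determines a section $y$ of $Y\to C$. We write $e=\deg y^*H\ge0$. The sections with bounded $e$ form a quasi-projective open and closed subscheme of the scheme of sections $\Sec(Y/C)$.

\begin{lem}\label{lem:bound}
There is a constant $c$ such that every series $(P,E)$ of degree $n$ over a field satisfies
\[
-c\le\height^{st}_\cV(P)\le n,\qquad e\le c(|n|+1).
\]
Every subbundle of $E$ has degree at most $n+Ne$.
\end{lem}

\begin{proof}
We have $\height^{st}_\cV(P)\le\deg E(P)\le n$. Choose a line bundle $A_0$ on $C$ and $a>0$ such that $(L\otimes A_0)^a\otimes H^{-1}$ is ample on $X$. Taking degrees along the section of $X$ defined by $P$ gives $0\le e\le a(M\height^{st}_\cV(P)+\deg A_0)$. This proves the displayed bounds.

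The line bundle $\cO(m)\otimes H$ on $\bP(\cV)$ is globally generated, so $P'^*(\cV\otimes H)$ is nef. It maps generically onto $\nu^*(E''\otimes y^*H)$ for every quotient bundle $E''$ of $E$. Hence $\deg E''\ge-Ne$.
\end{proof}

In what follows $R$ denotes a discrete valuation ring over $k$, with fraction field $\Omega$ and uniformizer $\varpi$. We write $\xi$ for the generic point of the special fiber of $C_R$. Thus $\cO_\xi$ is a discrete valuation ring with fraction field $\Omega(C)$ and uniformizer $\varpi$.

\begin{prop}\label{prop:ambient}
The stack $\cQ_n$ is algebraic and of finite type, with finite diagonal. It is Deligne--Mumford if $\cX$ is.
\end{prop}

\begin{proof}
Given $E$ and $y$ over $S$, the scheme $y^*Z(E)$ is affine and finitely presented over $C_S$. Since $C_S\to S$ is flat and projective, its sections are represented by an affine $S$-scheme of finite presentation. The condition at the generic points is open. So
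\[
\cQ_n\longrightarrow\Bun_{N,n}(C)\times\Sec(Y/C)
\]
is quasi-affine and of finite type, where $\Bun_{N,n}(C)$ is the stack of vector bundles. By Lemma \ref{lem:bound} the image lies in an open substack of finite type. Hence $\cQ_n$ is algebraic and of finite type, with affine diagonal.

To see that the diagonal is proper, take two series over $R$ and an isomorphism between them over $\Omega$. The series define two objects of $\cX(\cO_\xi)$. As $\cX$ has finite diagonal, the isomorphism extends to these objects. The isomorphism of vector bundles therefore extends outside codimension two on the regular surface $C_R$, and hence everywhere. It matches the two sections because it does so generically. Being affine and proper, the diagonal is finite.

If $\cX$ is Deligne--Mumford, an infinitesimal automorphism of a series is trivial on $P$. It is then generically trivial on $E$, and so it is trivial.
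\end{proof}

\subsection{The minimal locus}

\begin{prop}\label{prop:open}
The substack $\cM_n\subset\cQ_n$ is open.
\end{prop}

\begin{proof}
Let $(E,\sigma)$ be a series over a scheme $S$ of finite type. By Theorem \ref{thm:corr}, a geometric fiber is nonminimal exactly when it comes from a subsheaf of colength one. These subsheaves are parametrized by $\bP(E)$, which is proper over $S$. So it suffices to show that those from which $\sigma$ comes form a closed subset of $\bP(E)$.

Replace $S$ by an affine open of $\bP(E)$. We now have $E'\subset E$, with equality outside the image $D$ of a section of $C_S\to S$. Thus $\sigma$ gives a section $\sigma'$ of $y^*Z(E')$ outside $D$. Embed $y^*Z(E')$ as a closed subscheme of a vector bundle $J$ on $C_S$. Then $\sigma'\in H^0(J(aD))$ for some $a$. Its polar part is a section of the pushforward of $J(aD)|_{aD}$, which is a vector bundle on $S$. On a fiber, $\sigma'$ extends over $D$ if and only if this section vanishes at the corresponding point. This is a closed condition.
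\end{proof}

\subsection{The coarse moduli space}

\begin{thm}\label{thm:chow}
There is a morphism from $\cQ_n$ to a quasi-projective scheme with at most $b^2$ isomorphism classes in each geometric fiber. Hence the coarse spaces of $\cQ_n$ and $\cM_n$ are quasi-projective.
\end{thm}

\begin{proof}
Choose a line bundle $A$ on $C$ of degree greater than $2g(C)$ such that $E^\vee\otimes A$ is globally generated and has no $H^1$ at every point of $\cQ_n$. Let $S_n\subset\Sec(Y/C)$ be the quasi-projective subscheme given by the bound on $e$ in Lemma \ref{lem:bound}. The spaces
\[
U=\Hom(E,A^{\oplus N}),\qquad W=H^0(C,A^m\otimes y^*H)^{\oplus l}
\]
form vector bundles on $\cQ_n$ and on $S_n$ respectively. Let $\rho$ be the rank of $U$.

An element $v\in U$ carries $\sigma$ to a section $v\sigma$ of $Z(A^{\oplus N})$. We obtain a polynomial map of vector bundles on $\cQ_n$,
\[
\Phi:U\to W,\qquad\Phi(v)=f(v\sigma),
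\]
which is homogeneous of degree $m$. If $v\ne0$, then $v\phi\ne0$ at the generic point of the curve, so $\Phi(v)\ne0$. Thus on each geometric fiber $\Phi$ is finite, and its image is a closed irreducible cone $\Sigma$ of dimension $\rho$.

For linear forms $\ell_1,\dots,\ell_\rho$ on $W$, consider the resultant \cite{Jou}
\[
\operatorname{Res}(\ell_1\circ\Phi,\dots,\ell_\rho\circ\Phi).
\]
It is homogeneous of degree $m^{\rho-1}$ in each $\ell_i$, and a change of basis of $U$ multiplies it by a unit. It is nonzero as a polynomial in the $\ell_i$ at every geometric point, because $\rho$ general hyperplanes meet $\Sigma$ only in $0$. So it defines a morphism from $\cQ_n$ to the projective bundle of such polynomials over $S_n$.

The value of this morphism at a geometric point determines $y$ and $\Sigma$. Indeed, a vector $w\ne0$ lies in $\Sigma$ if and only if the resultant vanishes whenever all the $\ell_i$ vanish at $w$.

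Fix $y$ and $\Sigma$ over an algebraically closed field $k'$, and trivialize $A$ generically. Take finitely many series $(P_i,E_i)$ with these data. By global generation, the elements of $U_i$ that are not generically invertible form a proper closed subset. Hence a general $w\in\Sigma(k')$ equals $\Phi_i(v_i)$ for every $i$, with $v_i$ generically invertible. The generic value of $v_i\sigma_i$ is a $K'$-point of $F\subset Z$ above the point $w$ of $\bT$, and it determines $P_i$. So the $P_i$ fall into at most $b$ isomorphism classes.

Now suppose that all $P_i$ equal $P$ and that the lattices $E_i$ are distinct. By global generation, the $U_i$ are distinct $\rho$-dimensional $k'$-subspaces of $\Hom(\cV_P,K'^N)$. The $\Phi_i$ are restrictions of the single map $f$ on this space, whose fibers have at most $b$ elements. A general $w\in\Sigma(k')$ lies in no $\Phi_i(U_i\cap U_j)$ with $i\ne j$, so its preimages $v_i$ are distinct. Hence there are at most $b$ lattices.

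The coarse space of $\cQ_n$ exists by \cite{KM}. It is separated and quasi-finite over a quasi-projective scheme, so it is quasi-projective by Zariski's Main Theorem. The coarse space of $\cM_n$ is open in it.
\end{proof}

\subsection{Limits of linear series}
We use the following theorem of Bresciani and Vistoli \cite[Theorem 3.1]{BV}.

\begin{thm}\label{thm:BV}
Suppose that $\cX$ is tame, and let $\cO$ be a discrete valuation ring over $C$. A $C$-morphism from the generic point of $\Spec\cO$ to $\cX$ extends to a representable morphism on the $r$-th root stack of $\Spec\cO$ for a unique $r\ge1$. The extension is unique up to unique isomorphism.
\end{thm}

\begin{prop}\label{prop:limit}
Suppose that $\cV$ is semiample over $C$.
\begin{enumerate}
\item A series $(P,E)$ over $\Omega$ extends over $R$ if and only if $P$ extends to $\cO_\xi$.
\item Let $P\in\cX(\cO_\xi)$ have height $n$ over $\overline\Omega$. Then its geometric specialization has height at most $n$. If equality holds, then after an extension of $R$ it comes from an $R$-point of $\cM_n$.
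\item If $\cX$ is tame, then every $\cQ_n$ is proper. The converse holds for constant pairs.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Necessity is clear. Suppose that $P$ extends. Glue $E$ to $P^*\cV$ near $\xi$ and take the reflexive extension to $C_R$. This is a vector bundle, which we again call $E$. Since $Y=C$, the scheme $Z(E)$ is affine over $C_R$. The section $\sigma$ is defined outside codimension two, so it extends. At $\xi$ it lies in $F(E)$.

(2) After a finite extension of $\Omega$, the minimal series of $P_{\overline\Omega}$ is defined over $\Omega$. Apply (1), and then apply Theorem \ref{thm:corr} to the special fiber.

(3) If $\cX$ is tame, Theorem \ref{thm:BV} shows that $P$ extends to $\cO_\xi$ once we adjoin a root of $\varpi$ to $R$. So (1) verifies the valuative criterion.

Suppose that $\cX=\cX_0\times C$ is not tame. Over some algebraically closed field $k'$, a stabilizer contains $G=\bZ/p$ or $G=\alpha_p$ \cite[IV, \S3, 3.6--3.7]{DG}. This gives a finite morphism $\cB G\to\cX_{0,k'}$. Take $R=k'[[\varpi]]$ and an element $t\in K'$ that is not a $p$-th power. Consider the $G$-torsor $z^p-\lambda z=t/\varpi$ over $\Omega(C)$, where $\lambda=1$ or $0$ respectively.

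If every $\cQ_n$ were proper, its image in $\cX$ would extend to $\cO_\xi$ after a finite extension of $\Omega$. By finiteness the torsor would extend as well. Then $t/\varpi-(a^p-\lambda a)\in\cO_\xi$ for some $a\in\Omega(C)$. Comparing leading terms at $\xi$ shows that $t$ is a $p$-th power in $K'$, a contradiction.
\end{proof}

A related valuative characterization of tameness is given in \cite[Corollary 5.8]{Val}.

\section{Height moduli on polarized stacks}\label{sec:main}

Parts (1) and (4) of Theorem \ref{thm:main} follow from Theorems \ref{thm:corr} and \ref{thm:chow} and Propositions \ref{prop:ambient}, \ref{prop:open} and \ref{prop:limit}. We now prove the other two parts.

\subsection{Stratifying by the base locus}
The \emph{base locus} of a series over $S$ is the closed subscheme $\mathrm{Bs}\subset C_S$ defined by the pullback of $I$ along $\sigma$. It is finite over $S$, and its formation commutes with base change.

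\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Consider a minimal series over an algebraically closed field. By Proposition \ref{prop:cone}(2) and \eqref{eq:delta},
\[
\mathrm{Bs}=\sum_xM\delta_x(P)\,x .
\]
So the stable height equals $d$ exactly where $\mathrm{Bs}$ has length $M(n-d)$. This is a locally closed subset of $\cM_n$. With its reduced structure, $\mathrm{Bs}$ is flat over it and defines a morphism to $\Sym^{M(n-d)}C$. The divisors with given multiplicities form a locally closed subset of the symmetric power. Its preimage is the locus $\cM_{d,\delta}$ with stable height $d$ and a given multiset $\delta$ of local contributions. Only finitely many of these loci are nonempty, by Lemma \ref{lem:bound}.
\end{proof}

\subsection{The tame case}
Suppose that $\cX$ is tame. A \emph{local condition} is a tuple $(r;a_1,\dots,a_N)$ with $r>1$, $0\le a_1\le\dots\le a_N<r$ and $\gcd(r,a_1,\dots,a_N)=1$. Let $\Gamma=(r_i;a_{i1},\dots,a_{iN})_{i=1}^s$ be a list of local conditions, and let $S_\Gamma$ be the group of permutations that preserve it. Put $\delta_i=\sum_ja_{ij}/r_i>0$.

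Given distinct points $x_1,\dots,x_s$ of $C$, let $\psi:\cC\to C$ be the root stack of order $r_i$ at $x_i$, with gerbes $\Sigma_i$. The stack $\cH^\Gamma_d$ parametrizes such points together with a representable $C$-morphism $\tau:\cC\to\cX$ for which $\tau^*\cV$ has degree $d$ and is isomorphic to $\bigoplus_j\cO(-a_{ij}\Sigma_i)$ near $\Sigma_i$.

By \cite[\S4]{AOV}, twisted stable maps to a tame stack form an algebraic stack that is proper over the stack of stable maps to the coarse space. Our $\cH^\Gamma_d$ is open and closed in its base change to $\Sec(X/C)\times\Conf_s(C)$, so it is proper over this scheme.

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
Let $n=d+\sum\delta_i$. For a family in $\cH^\Gamma_d$, put $E=(\psi_*\tau^*\cV^\vee)^\vee$. By the local description of $\tau^*\cV$, this is a vector bundle of degree $n$ whose formation commutes with base change. The map $\tau^*\cV\to\psi^*E$ gives a morphism $\cC\to Z(E)$, which factors through the coarse space of $\cC$. This is a linear series with base locus $\sum M\delta_ix_i$, and it is minimal by Theorem \ref{thm:corr}. We obtain
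\[
\theta:\cH^\Gamma_d/S_\Gamma\to\cM_n,
\]
with image in $\cM_{d,\delta}$.

By Theorems \ref{thm:corr} and \ref{thm:BV}, the disjoint union of these maps, over all $d$ and all $\Gamma$ up to reordering, is an equivalence on geometric points. The union is finite, since $r_i$ is bounded by the orders of the stabilizers and $s$ is bounded by part (2). Moreover $\theta$ is representable. Indeed, an automorphism of a family that is trivial on $E$ is trivial away from the gerbes by faithfulness, and this open substack is schematically dense.

Let $\cM'\subset\cM_n$ be an open substack in which $\cM_{d,\delta}$ is closed. We claim that $\cH^\Gamma_d\to\cM'$ is proper. Take an $R$-point of $\cM'$ whose generic point lifts to $\cH^\Gamma_d$. It lies in $\cM_{d,\delta}$, so $\mathrm{Bs}$ is a relative Cartier divisor and the points $x_i$ stay distinct in the special fiber.

The section of $X$ also extends to $C_R$. If $Y=X$, the extension is $y$. If $Y=C$, the functions $\tilde s$ in the proof of Proposition \ref{prop:cone} give local generators of the line bundle $(\det E)^M(-\mathrm{Bs})$, and these define a morphism to $X$ because $L$ is very ample over $C$.

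We thus have an $R$-point of $\Sec(X/C)\times\Conf_s(C)$, and so the twisted map extends after an extension of $R$. Its image is the given $R$-point because $\cM_n$ is separated. This proves the claim. It follows that $\theta$ is a finite and universally injective map to $\cM'$. Hence it is a universal homeomorphism onto a locally closed substack of $\cM_n$.

In characteristic zero it remains to see that $\theta$ is unramified. Take a first order deformation of $\tau$ with trivial image. The divisor $\sum M\delta_ix_i$ is constant, so the $x_i$ are constant. The deformation is then a homomorphism $\tau^*\Omega_{\cX/C}\to\cO_\cC$. It vanishes generically, so it is zero.
\end{proof}

\begin{rmk}
The qualifications in positive characteristic are needed already in the setting of \cite[Theorem 1.2]{BPS}. For $\cP(6)$ in characteristic $5$ and $C=\bP^1$, one of the maps $\theta$ is $(x_1,x_2)\mapsto(t-x_1)^5(t-x_2)$, which is ramified. For $\cP(p)$ in characteristic $p$, the stabilizers of $\cM_n$ are $\mu_p$.
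\end{rmk}

\subsection{The Northcott property}

\begin{proof}[Proof of Theorem \ref{thm:north}]
(1) Let $P$ have height at most $n$, with minimal series $(E,\sigma)$. By Lemma \ref{lem:bound}, $e=O(n)$ and the degrees of the subbundles of $E_{\bar k}$ are at most $O(n)$. By Serre duality there is one line bundle $A$ of degree $O(n)$ such that $E^\vee\otimes A$ is globally generated for all such $P$. Choose $N$ of its sections that are linearly independent over $K$. They give a generically invertible map $v:E\to A^{\oplus N}$.

As in the proof of Theorem \ref{thm:chow}, the pair $(y,\Phi(v))$ determines $P$ up to $b$ choices. Embedding $Y$ in a projective space shows that there are $q^{O(n)}$ choices for $y$. For each of them the space $W$ has dimension $O(n)$.

(2) Write $\cX=\cX_0\times C$. The locus where $\cV$ is not faithful is closed. So over some finite extension $k'/k$, a stabilizer has a subgroup $G$ that acts trivially on the fiber and is isomorphic to $\mu_\ell$ for a prime $\ell$, to $\bZ/p$, or to $\alpha_p$ \cite[IV, \S3]{DG}.

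The group $H^1(K',G)$ is respectively $K'^\times/K'^{\times\ell}$, $K'/\{a^p-a\}$ or $K'/K'^p$, so it is infinite. The morphism $\cB G\to\cX_{0,k'}$ is finite, so these torsors give infinitely many classes in $\cX(K')$. All have height $0$, because $\cV$ is trivial on $\cB G$.
\end{proof}

\section{Moduli stacks of elliptic surfaces in all characteristics}\label{sec:ell}

In characteristic $3$ the Faltings height is not the height of any vector bundle on $\Me$ \cite{Lan}. It nevertheless has height moduli, as we now deduce from Section \ref{sec:moduli}.

Let $\mathfrak W=[\bA^5/\mathbf G]$ be the stack of equations $y^2+a_1xy+a_3y=x^3+a_2x^2+a_4x+a_6$, modulo the substitutions $x=u^2x'+r$, $y=u^3y'+u^2sx'+t$. A \emph{Weierstrass fibration} is a morphism $C\to\mathfrak W$. Its \emph{degree} is the degree of the pullback $\mathcal L$ of the Hodge bundle $\omega$. The Faltings height of an elliptic curve is the degree of its minimal model, which is $\frac1{12}\deg\Delta_{\min}$. The next lemma is standard (compare \cite[\S4.11]{dJ}).

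\begin{lem}\label{lem:models}
The groupoid of generically smooth Weierstrass fibrations is equivalent to the groupoid of pairs consisting of an elliptic curve over $K$ and an effective divisor $D$ on $C$. Under this equivalence $\mathcal L=\mathcal L_{\min}(D)$.
\end{lem}

\begin{proof}
At each place, a substitution that takes an integral equation to a minimal one has integral $u,r,s,t$ \cite[VII.1.3]{Sil}. So every model is isomorphic, compatibly with its generic fiber, to the one with coefficients $u^ia_i^{\min}$. This model depends only on the valuation of $u$, which is the multiplicity of $D$.
\end{proof}

\begin{prop}
In every characteristic, the generically smooth Weierstrass fibrations of degree $n$ that are minimal on geometric fibers form a separated Deligne--Mumford stack of finite type with quasi-projective coarse space.
\end{prop}

\begin{proof}
Let $\cW_n$ be the stack of all generically smooth fibrations of degree $n$. The $\mathbf G$-bundles of degree $n$ form a stack of finite type, since $\mathbf G$ is an extension of $\mathbb G_m$ by a split unipotent group. The argument of Proposition \ref{prop:ambient}, with $\mathbf G$-bundles in place of vector bundles, shows that $\cW_n$ is a separated Deligne--Mumford stack of finite type.

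Let $\cV=\omega\otimes\langle1,x,y\rangle^\vee$, a rank three bundle on $\mathfrak W$. It is faithful on $\Me$, since $1,x,y$ embed the curve. It is an iterated extension of $\omega,\omega^3,\omega^4$, so it is ample on a finite cover of $\Me$ by a scheme. By Lemma \ref{lem:norm}, a power of $\cO(1)$ then descends to an ample bundle on the coarse space of $\bP(\cV|_{\Me})$. Thus $\cV$ is a semiample polarization of $\Me$.

The complement of $\Me$ in the smooth stack $\mathfrak W$ has codimension two. So the tautological section of the affine morphism $Z(\cV)\to\mathfrak W$ extends over it, and we get a morphism $\cW_n\to\cQ_{8n}$. It is injective on geometric points by Lemma \ref{lem:models}, because $\det\cV=\omega^8$ recovers $D$. By Theorem \ref{thm:chow} the coarse space of $\cW_n$ is quasi-projective.

It remains to show that minimality is open. Let $w$ be a uniformizer at a geometric point of $C$. By Lemma \ref{lem:models}, the equations that are nonminimal there are those obtained by an integral substitution $(1,r,s,t)$ from an equation with $w^i\mid a_i$ for all $i$. The subgroup where $w\mid s$, $w^2\mid r$ and $w^3\mid t$ preserves these divisibilities. So we may take $s,r,t$ to be polynomials in $w$ of degrees less than $1,2,3$. Nonminimality therefore says that the coefficients modulo $w^6$ lie in the image of a morphism $\Psi$ of affine spaces, which is homogeneous for positive weights.

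We claim that $\Psi^{-1}(0)=\{0\}$. A substitution takes $y^2=x^3$ to the equation with coefficients
\[
(2s,\ 3r-s^2,\ 2t,\ 3r^2-2st,\ r^3-t^2).
\]
These polynomials have no nontrivial common zero, so $s,r,t$ are integral over them. By homogeneity, if they are divisible by $w,w^2,w^3,w^4,w^6$, then the substitution lies in the subgroup above. This proves the claim. Hence $\Psi$ is finite and has closed image. Taking Taylor expansions in a family over $S$, we see that the nonminimal points form a closed subset of $C_S$. Its image in $S$ is closed.
\end{proof}

\section{Enumerations of elliptic curves over global function fields}\label{sec:count}

Let $k=\Fq$. The \emph{mass} of a finite groupoid is the sum of $1/|\Aut|$ over its isomorphism classes. The number of isomorphism classes equals the mass of the groupoid of objects equipped with an automorphism.

\subsection{Counting Weierstrass fibrations}
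Let $w_m(n)$ be the mass of generically smooth Weierstrass fibrations of degree $n$ equipped with an automorphism of order $m$. The possible orders are $1,2,3,4,6$, and $-1$ is the only element of order $2$. Multiplication by $-1$ gives $w_2=w_1$ and $w_6=w_3$. So the number of fibrations of degree $n$ is $2w_1(n)+2w_3(n)+w_4(n)$.

\begin{prop}\label{prop:mass}
For $n\ge\max(0,2g-1)$ we have $w_m(n)=\frac h{q-1}\Theta_m(q^n)$, where
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|c|c|}\hline
&\Theta_1(z)&\Theta_3(z)&\Theta_4(z)\\\hline
p>3&\eps^2z^{10}-\eps z^2&2\iota_3(\eps z^6-1)&2\iota_4(\eps z^4-1)\\\hline
p=3&\eps^2z^{10}-z^4-\eps z^2+1&\eps z^6-z^4&2\iota_4(\eps z^4-1)\\\hline
p=2&\eps^2z^{10}-z^6-\eps z^2+z&2\iota_3(\eps z^6-z^3)&\eps z^5-z^4\\\hline
\end{array}
\]
\end{prop}

\begin{proof}
The line bundles of degree $n$ have mass $h/(q-1)$. Fix one such bundle $\mathcal L$, and put $z=q^n$ and $V_i=H^0(\mathcal L^i)$. For $i\ge1$ we have $H^1(\mathcal L^i)=0$ and $|V_i|=\eps z^i$. So every fibration with Hodge bundle $\mathcal L$ has a global equation with $a_i\in V_i$. The isomorphisms that are the identity on $\mathcal L$ form the $p$-group $\mathbf U$ of substitutions $(s,r,t)\in V_1\times V_2\times V_3$.

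We must count the equations with $\Delta\ne0$ together with an element $\gamma\in\Fq^\times\ltimes\mathbf U$ of order $m$ that fixes them, and divide by $|\mathbf U|$. We use the formulas of \cite[III.1]{Sil}.

\emph{The case $m=1$.} All equations together contribute $\eps^2z^{10}$. We subtract those whose generic fiber is singular.

The singular scheme of a nodal cubic is geometrically a reduced point, so a node is $K$-rational. It extends to a section of the nonsmooth locus, which misses the zero section. Hence a unique $(r,t)\in V_2\times V_3$ moves it to the origin. The equation becomes $y^2+a_1xy=x^3+a_2x^2$ with $a_1^2+4a_2\ne0$, and the remaining substitutions are $s\in V_1$. So nodal equations contribute $\eps z^2-1$ if $p\ne2$, and $(\eps z-1)z$ if $p=2$.

Cuspidal equations contribute $1$ if $p>3$, by the short Weierstrass form. If $p=3$, complete the square so that $a_1=a_3=0$, which leaves the substitutions $r\in V_2$. The cuspidal equations are those with $a_2=a_4=0$, and they contribute $|V_6|/|V_2|=z^4$. If $p=2$, they are those with $a_1=a_3=0$, and they contribute $|V_2||V_4||V_6|/|\mathbf U|=z^6$.

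\emph{The cases $m=3,4$ with $p\nmid m$.} The image $u$ of $\gamma$ in $\Fq^\times$ has order $m$, which gives $2\iota_m$ choices. By the Schur--Zassenhaus theorem, $\gamma$ is $\mathbf U$-conjugate to $(u,0,0,0)$. So we count the equations fixed by this element and divide by the order of its centralizer in $\mathbf U$.

For $m=4$ these are $y^2=x^3+a_4x$ with $a_4\ne0$, and the centralizer is trivial. This gives $\eps z^4-1$. For $m=3$ they are $y^2+a_3y=x^3+a_6$ with $a_3^2+4a_6\ne0$, and the centralizer is $V_3$. This gives $\eps z^6-1$ if $p>3$, and $(\eps z^3-1)z^3$ if $p=2$.

\emph{The case $m=p=3$.} Here $u=1$. After completing the square, $\gamma$ is translation by some $r\ne0$. It fixes the equation exactly when $a_2=0$ and $a_4=-r^2$, and then $\Delta\neq0$. This gives $(|V_2|-1)|V_6|/|V_2|=\eps z^6-z^4$.

\emph{The case $m=4$, $p=2$.} Here $u=1$ and $j=0$, so $a_1=0$ and $\Delta=a_3^4$. The element $\gamma=(s,r,t)$ fixes the equation exactly when
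\[
r=s^2,\qquad sa_3=r^2,\qquad t^2+ta_3+ra_4+r^2a_2+r^3=0.
\]
Its square is $y\mapsto y+s^3$, so it has order $4$ exactly when $s\ne0$. In that case $a_3=s^3$, and $v=t/s$ satisfies $a_4=v^2+s^2v+s^2a_2+s^4$. This is a monic equation for $v$, so $v\in V_2$. The free parameters are thus $s\ne0$, $v$, $a_2$ and $a_6$. They give $(|V_1|-1)|V_2|^2|V_6|/|\mathbf U|=\eps z^5-z^4$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:count}}
We treat both counts at once. Let $\cN_n$ be the weighted or the unweighted count at $B=q^{12n}$. Correspondingly, let $\sum_j\varphi_jz^j$ be $\Theta_1$ or $2\Theta_1+2\Theta_3+\Theta_4$.

By Lemma \ref{lem:models}, the generating series of fibrations by degree is the generating series of elliptic curves by height, multiplied by $L_K(T)/((1-T)(1-qT))$. So Proposition \ref{prop:mass} gives
\begin{equation}\label{eq:series}
\sum_{n\ge0}\cN_nT^n=\frac{1-qT}{L_K(T)}\Bigl(\frac h{q-1}\sum_j\frac{\varphi_j}{1-q^jT}+Q(T)\Bigr).
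\end{equation}
Here $Q=0$ if $g=0$. If $g\ge1$, then $Q$ is a polynomial of degree at most $2g-2$, which is determined by $\cN_0,\dots,\cN_{2g-2}$.

The zeros of $L_K$ have absolute value $q^{-1/2}$. Hence the polar part of \eqref{eq:series} at $q^{-j}$ is $A_j/(1-q^jT)$, where
\[
A_j=\frac{h}{q-1}\varphi_j\kappa_j,\qquad\kappa_j=\frac{1-q^{1-j}}{L_K(q^{-j})}.
\]
We have $A_j=\varphi_jc_j$ for $j\ge2$ and $A_1=0$. Since $L_K(1)=h$, we have $A_0=-\varphi_0$. So $\sum_jA_jq^{jn}$ is the explicit part of the formula in the theorem.

If $g=0$, what remains of \eqref{eq:series} is a constant, which does not affect $n\ge1$. If $g\ge1$, then \eqref{eq:series} has negative degree, and what remains is $G(T)/L_K(T)$ with $\deg G<2g$. By Lemma \ref{lem:nonzero} below, this function is nonzero, so it has a pole on the circle $|T|=q^{-1/2}$. A power series with coefficients $o(q^{n/2})$ has no such pole. Since $q^{n/2}=B^{1/24}$, the theorem follows. \qed

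\begin{lem}\label{lem:nonzero}
If $g\ge1$, then $G(0)\ne0$.
\end{lem}

\begin{proof}
Suppose that $G(0)=0$. Then $S:=\sum_{j\ge2}A_j$ equals $\cN_0-A_0$. We show that $S$ is a positive integer, divisible by $q^{2g}$, and less than $q^{2g}$.

\emph{Positivity and integrality.} The curves that become isomorphic to a given one over $K\overline{\mathbb F}_q$ all have the same height. Their mass is $1$, because their groupoid is that of a finite group acting on itself by Frobenius-twisted conjugation. So $\cN_0$ is a positive integer in the weighted case too. We have $A_0\le0$, except for the unweighted count with $p>3$. There $A_0\le6<2q\le\cN_0$, by counting constant curves. So $S$ is a positive integer.

\emph{Divisibility.} The functional equation gives $L_K(q^{-j})=q^{g-2gj}L_K(q^{j-1})$, and $L_K(q^{j-1})\equiv1\pmod p$ for $j\ge2$. Hence $\kappa_j\in q^{(2g-1)j+1-g}\bZ_{(p)}$. Also $\varphi_j\in\eps\bZ$ for $j\le6$, and $\varphi_{10}\in\eps^2\bZ$. So $A_j\in q^{2g}\bZ_{(p)}$ for all $j\ge2$, and $q^{2g}$ divides $S$.

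\emph{Size.} Write $S=\frac{h\eps}{q-1}\Lambda$, where $\Lambda=\sum_{j\ge2}\varphi_j\kappa_j/\eps$. Since $h\le(\sqrt q+1)^{2g}$ and $1+q^{-1/2}<q$, we have
\[
\frac{h\eps}{q-1}\le\frac{q^{2g}}{\eta},\qquad\text{where }\eta=\frac{q(q-1)}{(1+q^{-1/2})^2}.
\]
So it suffices to prove $\Lambda<\eta$. For $j\ge2$ we have $0<\kappa_j\le(1-q^{-j})^{-1}$, because $\zeta_K(j)\ge1$. For $j\ge4$ we have $L_K(q^{-j})\le(1+q^{1/2-j})^{2g}$ and $(1+q^{1/2-j})^2<q$. Therefore
\[
\kappa_j/\eps\ge(1-q^{1-j})(1+q^{1/2-j})^{-2}.
\]
The right side exceeds $0.92$ for $(q,j)=(3,4)$ and $(2,6)$, and it exceeds $0.73$ for $(q,j)=(2,4)$. Using $\eps\le1$ and discarding the remaining negative terms, we obtain the following bounds.
\[
\begin{array}{|c|c|c|c|}\hline
q&\Lambda\text{ (weighted)}<&\Lambda\text{ (unweighted)}<&\eta>\\\hline
2&1.01-0.92&2.01+1.04-2(0.92)-0.73&0.68\\
3&1.01&4.01-4(0.92)&2.4\\
4&1.01&5.1&5.3\\
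\ge5&1.01&8.1&9.5\\\hline
\end{array}
\]
For $q=4$ we used $\varphi_6=4\eps-2\le2\eps$. In every case $\Lambda<\eta$, so $S<q^{2g}$. This is a contradiction.
\end{proof}

\begin{thebibliography}{EHKV}
\bibitem[AH]{AH} D.~Abramovich and B.~Hassett, \emph{Stable varieties with a twist}, in Classification of algebraic varieties, EMS, 2011, 1--38.
\bibitem[AOV]{AOV} D.~Abramovich, M.~Olsson and A.~Vistoli, \emph{Twisted stable maps to tame Artin stacks}, J. Algebraic Geom. 20 (2011), 399--477.
\bibitem[Ach]{Ach} N.~Achenjang, \emph{The average size of 2-Selmer groups of elliptic curves in characteristic 2}, arXiv:2310.08493.
\bibitem[Ayt]{Ayt} B.~Aytekin, \emph{Higher-genus motivic height zeta functions for weighted projective stacks}, arXiv:2612.00856.
\bibitem[BPS]{BPS} D.~Bejleri, J.-Y.~Park and M.~Satriano, \emph{Height moduli on cyclotomic stacks and counting elliptic curves over function fields}, arXiv:2210.04450.
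\bibitem[BV]{BV} G.~Bresciani and A.~Vistoli, \emph{An arithmetic valuative criterion for proper maps of tame algebraic stacks}, Manuscripta Math. 173 (2024); arXiv:2210.03406.
\bibitem[CCK]{CCK} D.~Cheong, I.~Ciocan-Fontanine and B.~Kim, \emph{Orbifold quasimap theory}, Math. Ann. 363 (2015), 777--816.
\bibitem[CKM]{CKM} I.~Ciocan-Fontanine, B.~Kim and D.~Maulik, \emph{Stable quasimaps to GIT quotients}, J. Geom. Phys. 75 (2014), 17--47.
\bibitem[DY]{DY} R.~Darda and T.~Yasuda, \emph{The Batyrev--Manin conjecture for DM stacks II}, arXiv:2502.07157.
\bibitem[dJ]{dJ} A.~J.~de Jong, \emph{Counting elliptic surfaces over finite fields}, Mosc. Math. J. 2 (2002), 281--311.
\bibitem[DG]{DG} M.~Demazure and P.~Gabriel, \emph{Groupes alg\'ebriques}, Masson, 1970.
\bibitem[EHKV]{EHKV} D.~Edidin, B.~Hassett, A.~Kresch and A.~Vistoli, \emph{Brauer groups and quotient stacks}, Amer. J. Math. 123 (2001), 761--777.
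\bibitem[ESZB]{ESZB} J.~Ellenberg, M.~Satriano and D.~Zureick-Brown, \emph{Heights on stacks and a generalized Batyrev--Manin--Malle conjecture}, Forum Math. Sigma 11 (2023), e14.
\bibitem[Jou]{Jou} J.-P.~Jouanolou, \emph{Le formalisme du r\'esultant}, Adv. Math. 90 (1991), 117--263.
\bibitem[KM]{KM} S.~Keel and S.~Mori, \emph{Quotients by groupoids}, Ann. of Math. 145 (1997), 193--213.
\bibitem[Lan]{Lan} A.~Landesman, \emph{Stacky heights on elliptic curves in characteristic 3}, arXiv:2107.08318.
\bibitem[Par]{Par} J.-Y.~Park, \emph{Exact counts of elliptic curves of bounded height over $\Fq(t)$ in characteristics 2 and 3}, arXiv:2507.06754.
\bibitem[Phi]{Phi} T.~Phillips, \emph{Points of bounded height on weighted projective spaces over global function fields}, arXiv:2205.15877.
\bibitem[Sch]{Sch} W.~M.~Schmidt, \emph{Number fields of given degree and bounded discriminant}, Ast\'erisque 228 (1995), 189--195.
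\bibitem[Sil]{Sil} J.~H.~Silverman, \emph{The arithmetic of elliptic curves}, 2nd ed., Springer, 2009.
\bibitem[Val]{Val} \emph{A higher-dimensional valuative criterion for proper tame stacks via log geometry}, arXiv:2612.43076.
\end{thebibliography}

\end{document}
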